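# Equations of Motion and Exact Interactions of Dirac-like Topological Charges in Yang-Mills Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wu-Yang criterion derives the interactions of a Dirac-like topological charge from its definition alone. In this paper it is applied to any number of such charges, classical or described by Dirac wave functions, in the presence of ordinary colour sources. Each charge is given a small core. The resulting equations involve neither strings nor loop integrals, and keep the topological charge exactly quantized. The variational problem for the gauge field is then solved, for every compact semisimple group, for arbitrary charges on a line and for any neutral triple. In both cases the absolute minimum is that of an abelian Coulomb field whose fluxes are fixed by topology. For a large odd number of $SO(3)$ charges on a ring, by contrast, no abelian field is minimal.

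## 1 Introduction

A gauge theory whose group $G$ is not simply connected admits conserved charges which generalize the Dirac monopole [1]. If a sphere is swept by a family of loops beginning and ending at a point, the phase factors of the loops trace a closed curve in $G$. Its class $\zeta\in\pi_1(G)$ is the charge inside the sphere. Following Chan, Faridani and Tsou [2], we call this a $\zeta$-charge, and call ordinary colour a source charge.

Wu and Yang [3] proposed to obtain the dynamics of such a charge by extremizing the free action of field and particle, subject only to the condition that the particle carries it. This was done for a classical nonabelian charge in [4], and for a Dirac particle in [2], using loop space variables. Three problems were left open in [2]. Source charges could not be included, because their coupling needs the patched potential which the loop variables were meant to avoid. The quantum constraint spreads the charge over the wave function, in conflict with its quantization. And the force between $\zeta$-charges was not determined.

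Later work has addressed these problems in part. The loop space formalism was extended to a dual transform under which either kind of charge can be treated by the criterion [5]. For $\mathbf{su}(2)$, Chernodub, Gubarev, Polikarpov and Zakharov [6] coupled colour to external monopoles by a Zwanziger-type Lagrangian, which requires a fixed direction and Dirac's veto. As for the force, an isolated static monopole is known to be abelian [7], with exactly one stable type for each $\zeta$ [8,9]. Coleman [9] argued from abelian fields that two such monopoles attract. For one static $SO(3)$ pair, the potential $-\pi/g^2r$ was obtained in [10] from an abelian solution, whose minimality was supported by numerical minimization on a lattice. We know of no determination of the absolute minimum over nonabelian fields for general groups and charges, or for more than two charges.

We take $G$ compact and connected, and write $D_\mu=\partial_\mu+A_\mu$, $F_{\mu\nu}=[D_\mu,D_\nu]$, $E_i=F_{i0}$ and $B_i=\frac12\epsilon_{ijk}F_{jk}$. The coupling is absorbed into the invariant inner product, so that $\langle X,X'\rangle=-(2/g^2)\,{\rm tr}\,XX'$ for $\mathbf{su}(N)$. Around each position $Y_a$, $a=1,\dots,n$, we remove a ball of radius $\varepsilon$, called its core. The cores are disjoint, and fields are smooth on the remaining region $\Omega(Y)$ up to its boundary. The only condition imposed on them is that the $a$-th core carries the charge $\zeta_a$. Our results are as follows.

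(a) The criterion gives local equations of motion for classical $\zeta$-charges interacting with source charges. No orientation in internal space has to be assigned to a $\zeta$-charge.

(b) For Dirac particles, again with sources, it gives a Dirac equation of the form found in [2]. The dual potential is now an ordinary integral of gauge invariant quantities, and the charges remain exactly quantized.

(c) Let $G$ be semisimple, and let any number of arbitrary $\zeta$-charges lie on a line, either at rest or moving along it in Euclidean time. The infimum of the field energy or action over all potentials equals that of an abelian theory with explicitly given fluxes. In particular, two charges $e^{2\pi ik/N}$ and $e^{2\pi il/N}$ of $SU(N)/\mathbf Z_N$, with $0<k,l<N$, have in the limit $\varepsilon\to0$ the potential

$$V(r)=-\frac{2\pi}{g^2N}\,\frac{\min\{kl,\,(N-k)(N-l)\}}{r}. \tag{1}$$

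(d) The Coulomb law is also exact for three charges with $\zeta_1\zeta_2\zeta_3=1$ in arbitrary positions. It fails for a large odd number of $SO(3)$ charges equally spaced on a circle, so that some restriction on the positions is necessary.

## 2 The Abelian Theory

We first record the abelian quantities with which the nonabelian ones will be compared. Let the field take values in a Cartan subalgebra $\mathbf t$, with flux $q_a$ out of the $a$-th core. Put $r_a=|x-Y_a|$ and $r_{ab}=|Y_a-Y_b|$. Uniform magnetic charges on the surfaces of the cores have the scalar potential and total energy

$$W_\varepsilon=\sum_a\frac{q_a}{4\pi\max(r_a,\varepsilon)},\qquad {\cal E}_C=\sum_a\frac{|q_a|^2}{8\pi\varepsilon}+\sum_{a<b}\frac{\langle q_a,q_b\rangle}{4\pi r_{ab}}. \tag{2}$$

The field $-\nabla W_\varepsilon$, restricted to $\Omega$, has energy at most ${\cal E}_C$.

For a bound in the other direction, let $W$ be a $\mathbf t$-valued Lipschitz function which equals $W_\varepsilon$ at large distances and has a constant value $W_a$ on the $a$-th core. Since $\int\langle\nabla W,\nabla W_\varepsilon\rangle=\sum_a\langle q_a,W_a\rangle$, we have

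$$I[W]\equiv\sum_a\langle q_a,W_a\rangle-\frac12\int|\nabla W|^2={\cal E}_C-\frac12\int_{\mathbf R^3}|\nabla(W-W_\varepsilon)|^2. \tag{3}$$

For any abelian field of finite energy with these fluxes, Gauss' theorem gives

$$\sum_a\langle q_a,W_a\rangle\le\int_\Omega|B|\,|\nabla W|, \tag{4}$$

and hence $\frac12\int_\Omega|B|^2\ge I[W]$.

Let $r$ be the smallest $r_{ab}$, and suppose that $r\ge4\varepsilon$. Near $Y_a$, let $h_a$ be the potential of the other charges minus its value at $Y_a$. Take $W=W_\varepsilon-\sum_a\eta_ah_a$, where $\eta_a$ falls linearly from 1 to 0 between $r_a=\varepsilon$ and $2\varepsilon$. The correction has gradient $O(r^{-2})$ on a volume $O(\varepsilon^3)$. The least abelian energy therefore satisfies

$${\cal E}_C-C\varepsilon^3/r^4\le{\cal E}_{\rm ab}\le{\cal E}_C, \tag{5}$$

with $C$ depending only on the fluxes. After enlarging $C$ this holds also for $2\varepsilon<r<4\varepsilon$, where ${\cal E}_C=O(1/\varepsilon)$.

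The nonabelian theory has no conserved flux with which to repeat this argument. Loop space supplies a substitute.

## 3 Loop Space

Here and in Sections 6 and 7, $G$ is semisimple. We regard $\pi_1(G)$ as a subgroup of the centre of the simply connected cover $\hat G$. Write the eigenvalues of ${\rm ad}\,X$, for $X\in\mathbf t$, as $i\alpha(X)$, and let

$$\Delta=\{X\in\mathbf t:\ 0\le\alpha(X)\le2\pi\ \text{for all positive roots }\alpha\}.$$

We use the following standard facts [11]. Every $\Phi\in\hat G$ is conjugate to $\exp X$ for exactly one $X\in\Delta$, which we denote by $\sigma(\Phi)$. The map $\sigma$ is continuous, and $\Phi$ is central exactly when $\alpha(\sigma(\Phi))$ is $0$ or $2\pi$ for every positive root. Moreover $\sigma$ does not increase distances. Indeed, at a regular element its differential is an orthogonal projection onto a Cartan subalgebra, and the other elements have codimension at least 3, so that paths can be perturbed to avoid them.

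Consider a smooth family of loops $\xi_y(s)$, $0\le s\le2\pi$, labelled by finitely many parameters $y^j$. Define $U(s)$ by $\dot U=UA_\mu\dot\xi^\mu$ and $U(0)=1$. Let $\Phi(y)$ be a continuous lift of $U(2\pi)$ to $\hat G$; such a lift exists whenever the parameter region is simply connected. Our variable is

$$\chi(y)=\sigma(\Phi(y)). \tag{6}$$

It is gauge invariant, hence patch-independent, and it is locally Lipschitz.

Where the loops shrink to a point, $\Phi$ lies in $\pi_1(G)$, and it is constant along any connected set of such points. If the loops sweep a sphere from one pole to the other, with $(\partial_y\xi,\dot\xi)$ giving the outward orientation, then by the definition of the charge $\Phi$ is multiplied by the enclosed $\zeta$.

We also need the derivative of $\chi$. At a given $y$, choose a gauge in which the potential has no component along the displacement of the base point $\xi_y(0)$. Polyakov's formula [12] then reads

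$$\partial_j\Phi\,\Phi^{-1}=\oint ds\;U\,F(\partial_j\xi,\dot\xi)\,U^{-1}. \tag{7}$$

Suppose that $\chi$ is differentiable at $y$, as it is almost everywhere. Since $\sigma$ does not increase distances, $|d\chi(w)|\le|d\Phi(w)\Phi^{-1}|$ for every vector $w$. The assignment $d\Phi(w)\Phi^{-1}\mapsto d\chi(w)$ is therefore a well-defined linear map of norm at most 1. Extend it by zero on the orthogonal complement of its domain and compose it with conjugation by $U(s)$. This gives

$$\partial_j\chi=\oint ds\;L_s\,F(\partial_j\xi,\dot\xi), \tag{8}$$

where each $L_s$ is a linear map from the gauge algebra to $\mathbf t$, *of norm at most 1 and independent of $j$*. Thus $\chi$ varies like the flux of an abelian field which is nowhere stronger than $F$.

For a single sphere, the comparison of Yang-Mills energy with the energy of the curve of phase factors is known [9,13]. The new step will be to apply (8) to families of loops filling the space between several charges.

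## 4 Classical Mechanics of $\zeta$-Charges and Sources

Let the source charge be carried by a scalar field $\phi$ in any representation of $G$, regarded as a real orthogonal one. Its Lagrangian is ${\cal L}_\phi=\frac12(D_\mu\phi,D^\mu\phi)-{\cal U}(\phi)$, with ${\cal U}$ invariant and ${\cal U}\ge{\cal U}(0)=0$. The action contains no interaction term for the $\zeta$-charges:

$${\cal A}=-\sum_am_a\int dt\sqrt{1-\dot Y_a^2}+\int dt\int_{\Omega(Y(t))}d^3x\,{\cal L},\qquad{\cal L}=\tfrac12(|E|^2-|B|^2)+{\cal L}_\phi. \tag{9}$$

In this section and the next, fields fall off fast enough for the spatial integrals to converge, and variations have compact support.

The obstacle met in [2] was that the patches of $A_\mu$ must move with the particle. The cores remove it. A smooth field on $\Omega$ can be continued a little way into them, so that one set of patches and transition functions serves for all neighbouring world-lines. The charges are discrete and do not change under small variations. Hence $\delta A_\mu$, $\delta\phi$ and $\delta Y_a$ are independent and unconstrained. Since $\delta A_\mu$ transforms covariantly between patches, integration by parts produces no terms on their overlaps.

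Varying $A_\mu$ and $\phi$ in the interior gives

$$D_\mu F^{\mu\nu}=j^\nu,\qquad D_\mu D^\mu\phi=-{\cal U}'(\phi), \tag{10}$$

where $\langle j^\nu,X\rangle=-(D^\nu\phi,X\phi)$ for all $X$ in the algebra. Let $\mathbf n$ be the unit normal pointing out of the $a$-th core, and put $\nu=\mathbf n\cdot\dot Y_a$. The surface terms in the same variations give

$$\mathbf n\cdot E=0,\qquad\mathbf n\times B+\nu E=0,\qquad\mathbf n\cdot D\phi+\nu D_0\phi=0. \tag{11}$$

Finally, a displacement $\delta Y_a$ at fixed fields removes from $\Omega$ a layer of signed thickness $\mathbf n\cdot\delta Y_a$. Therefore

$$\frac{d}{dt}\frac{m_a\dot Y_a}{\sqrt{1-\dot Y_a^2}}={\cal F}_a\equiv-\oint_{r_a=\varepsilon}{\cal L}\,\mathbf n\,dS. \tag{12}$$

Equations (10)–(12) are the complete equations of motion.

To recognize the force, define $K=\mathbf n\cdot B$ and $\mathbf K=\nu B-\mathbf n\times E$, the magnetic charge and current densities on the surface. By (11), $B=K\mathbf n+\nu\,\mathbf n\times E$. Substitution shows that $(|B|^2-|E|^2)\mathbf n$ and $\langle K,B\rangle-\langle\mathbf K\times E\rangle$ both equal $[\,|K|^2-(1-\nu^2)|E|^2]\,\mathbf n$. Thus

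$${\cal F}_a=\oint dS\,\Big\{\tfrac12\big(\langle K,B\rangle-\langle\mathbf K\times E\rangle\big)-{\cal L}_\phi\,\mathbf n\Big\}. \tag{13}$$

The first term is the dual Wong force of [2,4], with the usual factor $\frac12$ for a surface layer. Here, however, $K$ is determined by the field and is not an additional variable. The second term is the pressure of the source field.

The conditions (11) are those of the bag model, imposed from the outside, and the treatment of the core is dual to Dirac's conducting model of the electron [14]. In the present problem they follow from prescribing nothing but the topology.

## 5 Quantum Mechanics of $\zeta$-Charges and Sources

In [2] the quantum theory is obtained by replacing the classical current in the constraint by the Dirac current. A single gauge field must then carry a continuously distributed $\zeta$-charge, which its topology forbids. We make the same replacement in a different place, and allow the field to depend on the positions of the particles. The device is borrowed from molecular physics, where an electronic state conditional on the nuclear positions couples to them through a Berry connection [15].

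Write $Y^M=(t,Y_1,\dots,Y_n)$. We take a $G$-bundle over the set of all $(Y^M,x)$ with $x\in\Omega(Y)$, carrying the charges $\zeta_a$ for every $Y^M$. Such bundles exist. One represents each $\zeta_a$ by a Dirac monopole in a maximal torus, pulls it back by the direction of $x-Y_a$, and takes the product. The potential now has components $A_i$ and $A_M$. Introducing momenta $\Pi_i$ and $\varpi$ for $A_i$ and $\phi$, we define

$$\tilde A_M=\int_{\Omega(Y)}d^3x\,\big\{\langle\Pi_i,F_{Mi}\rangle+(\varpi,D_M\phi)\big\}-\delta_M^0H, \tag{14}$$

$$H=\int_{\Omega(Y)}d^3x\,\Big\{\tfrac12\big(|\Pi|^2+|B|^2+|\varpi|^2+|D_i\phi|^2\big)+{\cal U}\Big\}.$$

Both integrands are gauge invariant.

Along any history $Y(t)$, the integral $\int\tilde A_MdY^M$ is the field action in (9), written in first-order form. It is also the coupling of $\tilde A_M$ to the classical current of that history in configuration space. Now let $\psi(t,Y)$ carry one Dirac index for each particle, and replace this current by $J^0=\psi^\dagger\psi$, $\mathbf J_a=\psi^\dagger\boldsymbol\alpha_a\psi$. This defines the quantum action:

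$${\cal A}=\int dt\,d^{3n}Y\,\Big\{\psi^\dagger\Big[i\partial_t+\sum_a(i\boldsymbol\alpha_a\cdot\nabla_a-\beta_am_a)\Big]\psi+J^M\tilde A_M\Big\}. \tag{15}$$

Variation of $\psi$ gives

$$(i\partial_t+\tilde A_0)\psi=\sum_a\big[\boldsymbol\alpha_a\cdot(-i\nabla_a-\tilde{\mathbf A}_a)+\beta_am_a\big]\psi. \tag{16}$$

For one particle this is $(i\gamma^\mu\partial_\mu-m)\psi=-\tilde A_\mu\gamma^\mu\psi$. It has the form obtained in [2], with (14) in place of a loop integral over a Lagrange multiplier.

Equation (16) implies $\partial_MJ^M=0$. Where $J^0>0$, the measure $J^0d^{3n}Y$ is therefore preserved along the flow lines $\dot Y^M=J^M/J^0$. Using the labels of these lines as coordinates, the last term of (15) becomes an integral over the labels, with a time-independent weight, of $\int\tilde A_MdY^M$ along each line. The fields on different lines can be varied independently. Hence the field action is stationary on each line, and the calculation of Section 4 applies. We obtain

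$$\Pi_i=\dot Y^MF_{Mi},\qquad\varpi=\dot Y^MD_M\phi, \tag{17}$$

together with (10) and (11), in which the time direction is now $\dot Y^M$. In other words, *along each flow line of the Dirac current the fields obey the Yang-Mills equations with sources, around cores moving on that line*. Integration by parts in (14) shows that the $A_M$ multiply only Gauss' law and $\mathbf n\cdot\Pi$, so they drop out of $\tilde A_M$ on solutions.

It remains to check that $\tilde A_M$ exerts the right force. Put $\tilde F_{MN}=\partial_M\tilde A_N-\partial_N\tilde A_M$, and displace a flow line by $\delta Y$ at fixed times. By Stokes' theorem, $\int\tilde A_MdY^M$ changes by $\int dt\,\delta Y^M\tilde F_{MN}\dot Y^N$. The same change is a variation of the classical field action about a solution of (10) and (11), so it equals $\int dt\sum_a\delta Y_a\cdot{\cal F}_a$. For each spatial index $M$, therefore, $\tilde F_{MN}J^N$ is $J^0$ times the corresponding component of the force. For a wave packet away from contact of the cores, (16) then gives

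$$\frac{d}{dt}\int d^{3n}Y\,\psi^\dagger(-i\nabla_a-\tilde{\mathbf A}_a)\psi=\int d^{3n}Y\,\psi^\dagger\psi\,{\cal F}_a, \tag{18}$$

which is the quantum counterpart of (12). At no stage has a $\zeta$-charge been divided.

## 6 Interaction of $\zeta$-Charges on a Line

Equations of motion alone do not say which of the fields with given charges is the lowest. We now determine it when the charges lie on the $z$-axis, at $z_1>\dots>z_n$. We allow the $z_a$ to depend smoothly on Euclidean time $t$ in a finite interval, and consider the field action $S=\frac12\int|F|^2$, where $|F|^2=\sum_{\mu<\nu}|F_{\mu\nu}|^2$. The static energy is treated by omitting $t$ throughout. Define

$$v_0=0,\qquad v_a=\sigma(\zeta_1\cdots\zeta_a),\qquad q_a=v_a-v_{a-1}. \tag{19}$$

We shall show that *for every potential with charges $\zeta_a$, whether symmetric or not, there is an abelian potential with fluxes $q_a$ whose action is no greater*.

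Use cylindrical coordinates $(z,\rho,\vartheta)$, and take as loops the circles about the axis, labelled by $y=(t,z,\rho)$. The region of $y$ outside the cores is simply connected, so $\chi$ is defined on it. The cores divide the axis into pieces $I_0,\dots,I_n$, numbered from the top. We choose the lift with $\Phi=1$ on $I_0$. Passing from $I_{a-1}$ to $I_a$ over the $a$-th core multiplies $\Phi$ by $\zeta_a$, so that

$$\chi=v_a\quad\text{on }I_a. \tag{20}$$

By (8) and the Schwarz inequality, $|\partial_j\chi|^2\le2\pi\oint d\vartheta\,|F(\partial_j,\partial_\vartheta)|^2$. Also $|F|^2\ge\rho^{-2}\sum_j|F(\partial_j,\partial_\vartheta)|^2$. Hence

$$S\ge\frac1{4\pi}\int dt\,dz\,d\rho\;\frac{|\nabla\chi|^2}{\rho}. \tag{21}$$

Now consider the abelian potential $(\chi-v_a)\,d\vartheta/2\pi$, on the patch which omits all of the axis except $I_a$. The transition functions $\exp[(v_a-v_b)\vartheta/2\pi]$ are single-valued in $G$. By (8), $|\nabla\chi|=O(\rho)$ near the axis. Thus $\chi-v_a=O(\rho^2)$ near $I_a$, and the potential is locally Lipschitz on its patch. Its field is $d\chi\wedge d\vartheta/2\pi$, its fluxes are the $q_a$, and its action is exactly the right-hand side of (21). This proves the assertion. Since $\exp q_a=\zeta_a$ in $\hat G$, this potential has the original charges. It can be smoothed with arbitrarily small change of action, so the abelian and nonabelian infima are equal at every $\varepsilon$.

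The minimizing field strength is also unique. If $A_\mu$ attains the minimum, its $\chi$ is the unique minimizer of the strictly convex right-hand side of (21) subject to (20), and it satisfies $\nabla\cdot(\rho^{-1}\nabla\chi)=0$. By the maximum principle, $\chi$ stays in a single open face of $\Delta$ in the interior of the region. We can therefore choose local gauges in which $\Phi=\exp\chi$ at every base point. The left-hand side of (7) then takes the covariant form $\partial_j\chi+(A_j-\Phi A_j\Phi^{-1})$, whose two terms are orthogonal. Equality in (21) requires that the second term vanish, that the integrand of (7) be constant, and that $F(\partial_j,\partial_k)=0$. Together these give $F=d\chi\wedge d\vartheta/2\pi$.

For static charges, (5) now applies to the full nonabelian problem. Since $|\alpha(q_a)|\le2\pi$ for all roots, a Weyl transform of $q_a$ lies in $\Delta$, and this transform must be $\sigma(\zeta_a)$. The self-energies in (2) are thus $|\sigma(\zeta_a)|^2/8\pi\varepsilon$, whatever the other charges may be. Subtracting them and letting $\varepsilon\to0$, we obtain

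$$V=\sum_{a<b}\frac{\langle q_a,q_b\rangle}{4\pi r_{ab}}. \tag{22}$$

For $SO(3)$ the fluxes alternate in sign, and $V=(\pi/g^2)\sum_{a<b}(-1)^{a+b}/r_{ab}$.

Two charges always lie on a line, so the static two-body problem is solved in general:

$$V(r)=\frac{|\sigma(\zeta_1\zeta_2)|^2-|\sigma(\zeta_1)|^2-|\sigma(\zeta_2)|^2}{8\pi r}\equiv-\frac{\tilde\alpha}{r}. \tag{23}$$

The force is never repulsive. For each positive root, $\alpha(v_1)$ and $\alpha(v_2)$ are $0$ or $2\pi$, so that $\alpha(q_1)\alpha(q_2)\le0$. On each simple factor, $\langle q_1,q_2\rangle$ is a positive multiple of the sum of these products. For $\mathbf{su}(N)$ one has $|\sigma(e^{2\pi ik/N})|^2=8\pi^2k(N-k)/g^2N$, which gives (1).

This also determines the lowest energy of the coupled system of Section 5 for two nonrelativistic particles. With the Schrödinger action and current in place of Dirac's, the derivation there is unchanged, and the energy is

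$${\cal E}=\int d^6Y\Big\{\sum_a\frac{|(-i\nabla_a-\tilde{\mathbf A}_a)\psi|^2}{2m_a}+H|\psi|^2\Big\}.$$

We take $\psi$ normalized and vanishing when the cores touch. Let $M_\varepsilon$ be the sum of the self-energies and $m$ the reduced mass. Pointwise, $|(-i\nabla_a-\tilde{\mathbf A}_a)\psi|\ge|\nabla_a|\psi||$. By (5) and $r>2\varepsilon$, we also have $H\ge M_\varepsilon-\tilde\alpha/r-C\varepsilon/r^2$. Hardy's inequality $\int|\psi|^2/r^2\le4\int|\nabla_r|\psi||^2$ absorbs the last term into a fraction $8Cm\varepsilon$ of the relative kinetic energy. What remains is the hydrogen problem.

Conversely, take the Coulomb field for each $Y$, with $\Pi=\phi=\varpi=0$. Take for $\psi$ the hydrogen ground state, cut off between $r=2\varepsilon$ and $4\varepsilon$ at a cost $O(\varepsilon)$, times a widely spread function of the centre of mass. The two bounds agree, and for $\tilde\alpha>0$ the infimum over all wave functions and fields is

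$$\inf{\cal E}=M_\varepsilon-\tfrac12m\tilde\alpha^2+O(\varepsilon). \tag{24}$$

## 7 Interaction of $\zeta$-Charges off a Line

Consider next three static charges with $\zeta_1\zeta_2\zeta_3=1$ at the corners of a triangle. With the definitions (19), $v_3=0$ and $q_1+q_2+q_3=0$. We shall show that *the least energy is ${\cal E}_C+O(\varepsilon)$, so that (22) again holds*. The upper bound is supplied by the Coulomb field. For the lower bound we shall prove (4) for nonabelian fields.

There is now no axis to define the loops. Put $u_a=1/r_a$. The Coulomb potential $\sum_aq_au_a/4\pi$ depends only on the differences $u_a-u_b$, and we take as loops the curves on which these differences are constant. We must first show that these curves form a suitable family.

Let $p$ be the projection of $x$ onto the plane of the triangle, $\lambda_a$ its barycentric coordinates, and $h$ the square of the height of $x$ above the plane. Along one of our curves, $r_a=1/(t+c_a)$ with constants $c_a$ and a parameter $t$. The equations

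$$|p-Y_a|^2+h=r_a^2 \tag{25}$$

determine smooth functions $p(t)$ and $h(t)$, which represent points of space when $h\ge0$. Differentiate (25), multiply by $\lambda_a$ and sum, using $\sum_a\lambda_a(p-Y_a)=0$. The first and second derivatives give

$$\dot h=-2Q,\quad Q\equiv\sum_a\lambda_ar_a^3,\qquad\ddot h=6\sum_a\lambda_ar_a^4-2|\dot p|^2. \tag{26}$$

We claim that $h=\dot h=0$ implies $\ddot h<0$. At such a point, the derivative of (25) reads $(Y_a-p)\cdot\dot p=r_a^3$. Put $w=|\dot p|$, and let $\theta_a\in(-\pi/2,\pi/2)$ be the signed angle from $\dot p$ to $Y_a-p$. Then $r_a^2=w\cos\theta_a$, so the numbers $\tau_a=\tan\theta_a$ are distinct. The weights $\kappa_a=\lambda_a\cos^{3/2}\theta_a$ satisfy $\sum\kappa_a=\sum\kappa_a\tau_a=0$, these being the two components of $\sum\lambda_a(Y_a-p)=0$. Hence, for any function $f$, the sum $\sum\kappa_af(\tau_a)$ is a fixed multiple of the second divided difference of $f$. The multiple is positive, because the convex function $(1+\tau^2)^{3/4}$ gives $\sum\lambda_a=1$. But (26) says that $\ddot h=2w^2\sum\kappa_af(\tau_a)$, where

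$$f(\tau)=3(1+\tau^2)^{-1/4}-(1+\tau^2)^{3/4},\qquad f''(\tau)=-\big(3+\tfrac34\tau^4\big)(1+\tau^2)^{-9/4}<0.$$

This proves the claim.

If the $c_a$ are all equal, the curve is the perpendicular to the plane through the circumcentre $O$. Otherwise the triangle inequalities make $h$ negative near both ends of the range of $t$. Each maximal interval $(t_-,t_+)$ on which $h>0$ then ends in zeros of $h$, and these are simple by the claim. The points $(p(t),\pm\sqrt{h(t)})$ thus form a smooth closed loop, depending smoothly on the $c_a$. It crosses the plane at $t_+$, where $Q>0$, and at $t_-$, where $Q<0$.

The loops are therefore disjoint, and are labelled by the points other than $O$ of the planar region ${\cal D}=\{Q>0\}$. They fill space, apart from the perpendicular and the planar set $Q=0$. As the label approaches a point of that set other than a corner, $\ddot h$ stays negative and bounded away from zero. Then $t_+-t_-\to0$, and the length of the loop tends to zero.

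The region ${\cal D}$ is a disc. It clearly contains the closed triangle except for its corners. If $\lambda_2,\lambda_3\le0$ and $p\ne Y_1$, then $Y_1$ is a convex combination of $p,Y_2,Y_3$. Strict convexity of the cube of the distance from $p$ then gives $Q<0$, and similarly at the other corners. There remain the three regions beyond the edges. For the edge $Y_1Y_2$, put the origin at $Y_3$ and write $p=e/b$, where $e=\mu_1Y_1+\mu_2Y_2$ lies on the open edge and $0<b\le1$. Then

$$b^4Q=\mu_1|e-bY_1|^3+\mu_2|e-bY_2|^3-(1-b)|e|^3.$$

The right-hand side is convex in $b$, vanishes at $b=0$ with slope $-2|e|^3$, and is positive at $b=1$. It thus has a single zero in $(0,1)$, which is simple. As $e$ approaches a corner, the expression tends to $|e|^3[(1-b)^3-(1-b)]$, so this zero tends to 1. Hence ${\cal D}$ is bounded by three smooth arcs joining the corners.

Now take any potential of finite energy with the given charges, and continue it smoothly into the cores, up to but excluding their centres. View the plane from the side on which $Y_1,Y_2,Y_3$ run clockwise, and orient the loops to cross ${\cal D}$ towards that side.

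Let $a,b,c$ denote the three labels in some order. For large $T$ the surface $u_a-u_c=T$ is a small, nearly round sphere about $Y_a$. On it $u_b-u_c$ is close to a nonconstant linear function, so its level curves, which are among our loops, sweep the sphere once from pole to pole. The poles are the points where the two arcs ending at $Y_a$ meet the sphere.

It follows that, on going clockwise round $\partial{\cal D}$ and cutting off each corner in this way, $\Phi$ is multiplied successively by $\zeta_1,\zeta_2,\zeta_3$. Their product is 1, so the lift $\Phi$ is single-valued in spite of the puncture at $O$. We choose it so that $\chi=v_a$ on the arc from $Y_a$ to $Y_{a+1}$, with indices taken modulo 3.

Let $W$ be as in Section 2, and in addition piecewise smooth and constant on each loop. Then

$$\oint_{\partial\cal D}\langle\chi,dW\rangle=\sum_a\langle v_a,W_{a+1}-W_a\rangle=-\sum_a\langle q_a,W_a\rangle. \tag{27}$$

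We may apply Stokes' theorem to the left-hand side. The corners do not contribute, since $dW=0$ near them. A small circle about $O$ contributes nothing in the limit, since $\chi$ is bounded. Using (8) and $dW(\dot\xi)=0$, we find for the resulting integrand

$$\big|\langle\partial_1\chi,\partial_2W\rangle-\langle\partial_2\chi,\partial_1W\rangle\big|=\Big|\oint ds\,\langle L_sF\wedge dW\rangle(\partial_1\xi,\partial_2\xi,\dot\xi)\Big|\le\oint ds\,|B|\,|\nabla W|\,\big|\det(\partial_1\xi,\partial_2\xi,\dot\xi)\big|.$$

The loops are disjoint and $\nabla W$ vanishes in the cores, so integration over ${\cal D}$ gives exactly (4). The energy is therefore at least $I[W]$.

It remains to choose $W$. Near $Y_a$, write the Coulomb potential as $[q_a(u_a-u_c)+q_b(u_b-u_c)]/4\pi$. Let $T=1/\varepsilon-1/(r_{ac}-\varepsilon)$, the least value of $u_a-u_c$ on the core. Replace $u_a-u_c$ by $\min(u_a-u_c,T)$. Multiply the deviation of $u_b-u_c$ from its value at $Y_a$ by a factor which falls linearly from 1 to 0 as $u_a-u_c$ rises from $T/2$ to $T$. The resulting $W$ is constant on the cores and on the loops.

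The gradient of $W-W_\varepsilon$ is $O(\varepsilon^{-2})$ in the shell between the core and the surface $u_a-u_c=T$, which has thickness $O(\varepsilon^3)$ and volume $O(\varepsilon^5)$. Elsewhere it is bounded, and supported on a volume $O(\varepsilon^3)$. By (3), $I[W]={\cal E}_C-O(\varepsilon)$, which completes the proof. For example, three equal nontrivial charges of $SU(3)/\mathbf Z_3$ have, in every arrangement,

$$V=-\frac{2\pi}{3g^2}\Big(\frac1{r_{12}}+\frac1{r_{13}}+\frac1{r_{23}}\Big). \tag{28}$$

One might now suspect that the minimum is always abelian. To see that it is not, take $G=SO(3)$ and $v=\sigma(-1)$. Place $n=2P+1$ charges at equal intervals on a circle of radius $R=n/2\pi$. We subtract the self-energy $n|v|^2/8\pi\varepsilon$, let $\varepsilon\to0$ at fixed $n$, and measure what remains in units of $|v|^2/4\pi=\pi/g^2$.

In an abelian field the fluxes are odd multiples of $v$. Applying the Schwarz inequality on small spheres about the charges shows that any flux other than $\pm v$ costs an additional energy of order $1/\varepsilon$. We need therefore consider only fluxes $s_av$ with $s_a=\pm1$. By (5), their energy is

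$$V_{\rm ab}=\sum_{a<b}s_as_b\,f(d_{ab}),\qquad f(d)=\frac{\pi/n}{\sin(\pi d/n)},$$

where $d_{ab}\le P$ counts steps round the circle. For $1\le d\le P$ we have

$$f(d)=f(P)+\sum_{L=2}^Pc_L\max(L-d,0),\qquad c_L=f(L-1)-2f(L)+f(L+1)>0.$$

Writing $S_{a,L}=s_{a+1}+\dots+s_{a+L}$, it follows that

$$2V_{\rm ab}=f(P)\Big[\Big(\sum_as_a\Big)^2-n\Big]+\sum_{L=2}^Pc_L\sum_a(S_{a,L}^2-L).$$

For odd $L$, every $S_{a,L}^2$ is at least 1. For $L=2$, at least one of them equals 4, because the signs cannot alternate round an odd ring. Now $2\sum_{d=1}^{L-1}(-1)^d(L-d)$ equals $1-L$ for odd $L$ and $-L$ for even $L$. Resumming, we obtain

$$V_{\rm ab}\ge n\sum_{d=1}^{P}{}'\,(-1)^df(d)+2c_2=-n\ln2+\tfrac23+O(1/n), \tag{29}$$

where the prime halves the last term. For the final step, write $f(d)=1/d+\gamma(d/n)/n$, with $\gamma$ smooth and $\gamma(0)=0$. On pairing consecutive terms, the two parts contribute $-\ln2+O(n^{-2})$ and $O(n^{-2})$ to the primed sum.

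A nonabelian field can avoid the term $\frac23$. Start with the Coulomb field of an infinite straight alternating chain of unit spacing, whose energy per charge is $\sum_{d\ge1}(-1)^d/d=-\ln2$. Its function $\chi$ satisfies $\chi(z+1,\rho)=v-\chi(z,\rho)$. Having only odd Fourier modes in $z$, the difference $\chi-v/2$ decays exponentially in $\rho$. Cut this difference off between $\rho=R/4$ and $R/3$, at exponentially small cost. Bend a length $n$ of the tube $\rho\le R/2$ into a ring. The two ends differ by $\chi\to v-\chi$. This is the effect of a gauge transformation, namely a Weyl reflection followed by $\exp(v\vartheta/2\pi)$, so the ends can be joined.

If $x$ is the transverse coordinate in the plane of the ring, bending multiplies $dz$ in the metric by $1+x/R$. The first-order change in the energy density is odd in $x$ and integrates to zero. The remainder is bounded by a multiple of $R^{-2}\int x^2|F|^2$, which is $O(1/n)$ for the whole ring, uniformly in $\varepsilon$. The true cores differ from the coordinate balls by a radial displacement $O(\varepsilon^2)$ which is odd in $x$, plus $O(\varepsilon^3)$. This changes the energy by only $O(\varepsilon)$.

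Near the surface of the tube the field vanishes. The two phase factors of that torus are rotations by $\pi$ about perpendicular axes, as in 't Hooft's twisted boundary conditions [16]. Up to scale and gauge, this configuration is independent of $n$. Its bundle extends to the exterior, because each of the two $SO(3)$-bundles on a torus does: one is trivial, and the other is that of a single monopole inside the tube. Choose one extension of the potential with finite energy, and rescale it with the ring. Its energy is then proportional to $1/R$.

We have constructed a field with energy $-n\ln2+O(1/n)$. By (29), *for large odd $n$ and small $\varepsilon$ it lies strictly below every abelian field with the same $\zeta$-charges*.

## 8 Remarks

The Wu-Yang criterion thus accommodates source charges and Dirac wave functions without giving up the quantization of the $\zeta$-charge. In the cases solved above, it also fixes both the strength of the force and the relative orientation of the charges in internal space. The second gauge group of [2], which was traced there to the freedom of assigning such an orientation, does not appear here, since none is assigned. The dual group of [7] enters instead through the fluxes $q_a$, which are proportional to its minuscule weights.

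Some limitations should be stated. The rigid cores single out a Lorentz frame, and we have taken the limit $\varepsilon\to0$ for minimal energies but not for the time-dependent equations. We have derived those equations without proving an existence theorem for their solutions. As in [2], the gauge field is classical, and the substitution leading to (15) is the definition of the quantum model. In particular, (24) contains the bare masses and no radiative corrections. The sources must belong to representations of $G$ itself, which is Dirac's condition. Sources in the fundamental representation are thus allowed for $U(N)$, but not for $SU(N)/\mathbf Z_N$.

The minimum for general positions remains unknown, even for three charges whose total is nontrivial. The ring shows that it cannot always be found by choosing the best abelian fluxes.
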